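\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Pt}{\widetilde{\Pr}}
\newcommand{\Et}{\widetilde{\mathbb E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Removing the logarithm from Gowers's\\ general position problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every large enough set of points in $\R^d$ contains $q$ points on a hyperplane or $q$ points in general position. Gowers asked how many points are needed in the plane, and Pham, Le and Xue recently showed that the answer is $\Theta(q^2)$. For $d\ge3$, the best known bound has been the $O(q^d\log q)$ of Cardinal, T\'oth and Wood. In this paper, we show that $O(q^d)$ points suffice in every dimension. In dimension three, we prove a stronger statement whose order is optimal: among $n$ points with $O(n^{1/3})$ on any line and $O(n^{2/3})$ on any plane, there are $\Omega(n^{1/3})$ in general position. This is the three-dimensional form of a conjecture of Payne and Wood. Our main geometric estimate says that few pairs of points span a line that lies in many rich planes. It allows us to pass to a random sample in which the degenerate hyperplanes form a linear hypergraph. A sequential random selection then gains the missing logarithmic factor.
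\end{abstract}

\tableofcontents

\section{Introduction}

The general position Ramsey problem was posed by Gowers~\cite{gowers}. Let $R_d(q)$ be the least $n$ such that any $n$ points of $\R^d$ include $q$ points on a hyperplane or $q$ points in general position. Payne and Wood~\cite{pw} proved that $R_2(q)=O(q^2\log q)$. They conjectured that $n$ points in the plane with at most $\sqrt n$ on a line include $\Omega(\sqrt n)$ points in general position, which would make the square grid extremal. The conjecture was recently proved by Pham, Le and Xue~\cite{plx}, and it gives $R_2(q)=\Theta(q^2)$. In higher dimensions, Cardinal, T\'oth and Wood~\cite{ctw} proved that $R_d(q)=O(q^d\log q)$. To our knowledge, it has remained open whether the logarithm can be removed for any $d\ge3$. We remove it for all $d\ge 3$, and we show that the cubic grid is extremal in $\R^3$ in the sense of Payne and Wood.

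The proof has a geometric part and a probabilistic part. The geometric part (Sections~\ref{sec:flats} and~\ref{sec:count}) bounds the number of affinely dependent subsets and shows that they seldom overlap. The probabilistic part (Section~\ref{sec:select}) finds a large set that meets each block of a linear hypergraph in at most $d$ vertices. The two parts are combined in Section~\ref{sec:main}, with the following results.

\begin{description}
\item[1. The Ramsey bound.] For every $d\ge3$, we have $R_d(q)=O(q^d)$ (Theorem~\ref{thm:ramsey}).

\item[2. The optimal order in $\R^3$.] Any $Cq^3$ points of $\R^3$ include $q$ collinear points, $q^2$ coplanar points, or $q$ points in general position. The order $q^3$ cannot be lowered (Theorem~\ref{thm:space}).

\item[3. Sets with poorer hyperplanes.] If at most $\ell=O(n^{1/d})$ of the $n$ points lie on a hyperplane, then $\Omega\big((n\log n/\log\ell)^{1/d}\big)$ of them are in general position (Theorem~\ref{thm:main}).
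\end{description}

We do not prove a matching lower bound on $R_d(q)$ itself. Its order remains open for $d\ge3$.

\subsection{Previous work}

Cardinal, T\'oth and Wood~\cite{ctw} consider sets with at most $\ell=O(\sqrt n)$ points on a hyperplane. They count the cohyperplanar $(d+1)$-tuples using a theorem of Elekes and T\'oth~\cite{et}, and deduce that $\Omega((n/\log\ell)^{1/d})$ points are in general position. Lemma~\ref{lem:cores} below is their counting argument. Their hypothesis excludes the cubic grid, which has $n^{2/3}$ coplanar points. To reach that range, we apply the Elekes--T\'oth theorem to the dual configuration as well, as Apfelbaum and Sharir~\cite{as} do for a different purpose.

Logarithmic gains for independent sets in sparse hypergraphs go back to Ajtai et al.~\cite{akpss}. We take from Duke, Lefmann and R\"odl~\cite{dlr} the idea of destroying short cycles by sampling. Hajnal and Szemer\'edi~\cite{hs} used such methods to obtain $R_2(q)=O(q^2\log q/\log\log q)$.

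Our selection algorithm is a variant of the one of Pham, Le and Xue~\cite{plx}. It derives from the weighted process of Martinsson and Steiner~\cite{ms} and from its hypergraph version by Yu and Zhang (see the account in~\cite{plx}). The change of measure in our analysis also follows~\cite{ms}. Proposition~\ref{prop:linear} is a version of the hypergraph theorem of~\cite{plx} that allows $d$ vertices per block instead of two.

In the plane, linearity comes for free, since two lines share at most one point. Two hyperplanes of $\R^d$ may share many points. This is the main new difficulty, and it is handled in Sections~\ref{sec:heavy} and~\ref{sec:overlap}.

\subsection{Notation}

Throughout, $P$ is a set of $n\ge2$ points in $\R^d$, and $\ell\ge2$ is the largest number of points of $P$ on a hyperplane. A set is in \emph{general position} if all its subsets of at most $d+1$ points are affinely independent. For a flat $F$, we write $|F|$ for the number of points of $P$ in $F$. The flat is \emph{$k$-rich} if $|F|\ge k$.

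We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $d$ and on the constant $A$ of Definition~\ref{def:spread}. The phrase ``$n$ large'' is understood in the same way. Logarithms are natural, except in $\Lambda=\log_2(2n)$. A \emph{dyadic} number is one of $1,2,4,\dots$, so at most $\Lambda$ dyadic numbers lie in $[1,n]$.

A \emph{generic projection} to $\R^e$ is an affine map that preserves the affine independence of all subsets of $P$ with at most $e+1$ points. Almost every affine map has this property.

\section{Flats and circuits}
\label{sec:flats}

\begin{definition}[Spread set]
\label{def:spread}
Let $A\ge1$. A set $P\subset\R^3$ is \emph{$A$-spread} if it has at most $An^{1/3}$ points on any line and at most $An^{2/3}$ points on any plane. For $d\ge4$, a set $P\subset\R^d$ is \emph{$A$-spread} if it has at most $An^{1/d}$ points on any hyperplane.
\end{definition}

\begin{definition}[Circuit]
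A \emph{circuit} is a minimal affinely dependent subset of $P$ with at most $d+1$ points. It is \emph{full} if it has exactly $d+1$ points.
\end{definition}

A full circuit spans a hyperplane, and any $d$ of its points span the same hyperplane.

We use three incidence theorems.

\begin{theorem}[Szemer\'edi and Trotter~\cite{st}]
\label{thm:st}
For $N$ points in the plane and $k\ge2$, the number of lines that contain at least $k$ of the points is $O(N^2/k^3+N/k)$.
\end{theorem}

The same bound holds for the number of lines contained in at least $k\ge2$ out of $N$ given planes of $\R^3$. Indeed, we can cut with a generic plane and use duality.

\begin{theorem}[Guth and Katz~\cite{gk}, as stated in~\cite{ss}]
\label{thm:gk}
Consider $n$ points and $N$ lines in $\R^3$, with at most $B$ of the lines in any plane. The number of incidences is
$O\big(n^{1/2}N^{3/4}+n^{2/3}N^{1/3}B^{1/3}+n+N\big)$.
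\end{theorem}

\begin{theorem}[Elekes and T\'oth~\cite{et}]
\label{thm:et}
For each $e\ge2$ there are constants $\gamma_e,C_e>0$ with the following property. For $N$ points in $\R^e$, the number of $k$-rich hyperplanes $H$ in which no $(e-2)$-flat contains more than $\gamma_e|H|$ of the points is at most
$C_e\big(N^e/k^{e+1}+N^{e-1}/k^{e-1}\big)$.
\end{theorem}

We fix $\gamma=\min\{1/2,\gamma_2,\dots,\gamma_d\}$.

\begin{definition}[Balanced flat]
The \emph{balanced} $0$-flats are the points of $P$. For $j\ge1$, a $j$-flat $F$ is \emph{balanced} if $|F|\ge1$ and no $(j-1)$-flat in $F$ contains more than $\gamma|F|$ points of $P$. The number of balanced $k$-rich $j$-flats is denoted by $b_j(k)$.
\end{definition}

A balanced flat is spanned by its points. Theorem~\ref{thm:et}, applied after a generic projection to $\R^{j+1}$, gives
\begin{equation}
\label{eq:et}
b_j(k)\lesssim \frac{n^{j+1}}{k^{j+2}}+\frac{n^j}{k^j}
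\qquad(0\le j\le d-1,\ k\ge1).
\end{equation}
The case $j=0$ is trivial.

For $1\le j\le d-1$ and $i\in\{0,1\}$, let $T_{j,i}$ be the number of subsets of $P$ that have $j+2+i$ points and span a $j$-flat.

\begin{lemma}[Counting from balanced flats]
\label{lem:cores}
We have
\[
T_{j,i}\lesssim\sum_{h=0}^{j}n^{j-h}\sum_{k\le\ell\text{ dyadic}}k^{h+2+i}\,b_h(k).
\]
In particular, for every $d\ge2$ and every $P\subset\R^d$,
\begin{equation}
\label{eq:general}
T_{j,0}\lesssim n^{j+1}\log\ell+n^j\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be such a subset and let $G$ be its span. Starting from $G$, pass to a subflat of codimension one that holds more than a fraction $\gamma$ of the points, for as long as this is possible. We reach a balanced flat $F\subseteq G$, of some dimension $h$, with $|G|\le\gamma^{-d}|F|$.

There are $j-h$ points of $S$ that span $G$ together with $F$. Given $F$, they can be chosen in at most $n^{j-h}$ ways. The other $h+2+i$ points of $S$ lie in $G$, so they can then be chosen in $\lesssim|F|^{h+2+i}$ ways. Summing over $F$ gives the first bound, and \eqref{eq:et} gives the second.
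\end{proof}

\section{Degenerate configurations in spread sets}
\label{sec:count}

In this section, we count the circuits of a spread set, and then the pairs of full circuits that share two or more points.

\subsection{Rich lines and rich planes}

The first lemma is a standard consequence of Theorem~\ref{thm:gk}.

\begin{lemma}[Rich lines]
\label{lem:lines}
If $P\subset\R^3$ is $A$-spread and $k\ge2$, the number $N$ of $k$-rich lines satisfies $N\lesssim n^2/k^4$.
\end{lemma}

\begin{proof}
We may assume that $k\le An^{1/3}$. Since $N\le n^2$, we may also assume that $k$ exceeds a large constant. By Theorem~\ref{thm:st}, the number of $k$-rich lines in a plane is at most
\[
B\lesssim n^{4/3}/k^3+n^{2/3}/k\lesssim n^{4/3}/k^3 .
\]
There are at least $kN$ incidences, so the last term in Theorem~\ref{thm:gk} can be absorbed. Hence
\[
N\lesssim\frac{n^2}{k^4}+\frac{nB^{1/2}}{k^{3/2}}+\frac nk
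\lesssim\frac{n^2}{k^4}+\frac{n^{5/3}}{k^3}+\frac nk\lesssim\frac{n^2}{k^4}.\qedhere
\]
\end{proof}

The next lemma shows that the second term of \eqref{eq:et} is not needed for the planes of a spread set, even when $k$ is much larger than $\sqrt n$.

\begin{lemma}[Rich planes]
\label{lem:planes}
If $P\subset\R^3$ is $A$-spread, then $b_2(k)\lesssim n^3/k^4$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $C_0$ be a large constant depending on $A$. If $k\le C_0\sqrt n$, the claim follows from \eqref{eq:et}. If $k>An^{2/3}$, it is trivial. In the remaining case, $t=n/k$ satisfies
\[
n^{1/3}/A\le t\le\sqrt n/C_0 .
\]
Suppose that $m=b_2(k)$ is at least $C_0n^3/k^4=C_0t^4/n$. In what follows, implied constants do not depend on $C_0$. Put
\[
r=\frac{m}{2t}\ge\frac{C_0t^3}{2n}\ge\frac{C_0}{2A^3},
\]
so that $\gamma r\ge2$. The $m$ planes have at least $mk=2rn$ incidences with $P$. At least $rn$ of these involve points that lie on at least $r$ of the planes.

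For $u=r,2r,4r,\dots$ with $u\le m$, let $P_u$ be the set of points that lie on at least $u$ and fewer than $2u$ of the planes. Projective duality turns the $m$ planes into $m$ points, which we place in an affine chart. It turns each $x\in P_u$ into a plane that is $u$-rich for these points.

By Theorem~\ref{thm:et}, the number of $x\in P_u$ whose dual plane is balanced is $\lesssim m^3/u^4+m^2/u^2$. Any other $x\in P_u$ lies on a line contained in more than $\gamma u$ of the $m$ planes. There are $\lesssim m^2/u^3+m/u$ such lines, and each has at most $An^{1/3}$ points. Therefore
\[
rn\le\sum_u2u|P_u|\lesssim\frac{m^3}{r^3}+\frac{m^2}{r}+n^{1/3}\Big(\frac{m^2}{r^2}+m\Lambda\Big).
\]
Dividing by $r$ and using $m=2tr$, we obtain
\[
n\lesssim\frac{t^3}{r}+t^2+\frac{n^{1/3}t^2}{r}+n^{1/3}t\Lambda .
\]
The four terms are at most $2n/C_0$, $n/C_0^2$, $2An/C_0$ and $n^{5/6}\Lambda/C_0$, respectively. Thus $n\lesssim n/C_0$, which is false when $C_0$ is large.
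\end{proof}

\begin{lemma}[Dependent subsets]
\label{lem:count}
If $d\ge3$ and $P\subset\R^d$ is $A$-spread, then
\[
T_{j,0}\lesssim n^{j+1}\log\ell\quad(1\le j\le d-1)
\qquad\text{and}\qquad
T_{d-1,1}\lesssim n^d\ell .
\]
\end{lemma}

\begin{proof}
We have $b_h(k)\lesssim n^{h+1}/k^{h+2}$ for all $h\le d-1$. For $d=3$ and $h=2$, this is Lemma~\ref{lem:planes}. In the other cases, an $h$-flat has at most $A\sqrt n$ points, and \eqref{eq:et} suffices. We conclude with Lemma~\ref{lem:cores}.
\end{proof}

\subsection{Heavy pairs}
\label{sec:heavy}

Let $L$ be the line through two points of $P$. The $2$-flats that contain $L$ partition $P\setminus L$ into \emph{classes}. We order the classes by size and write $k_1\ge k_2\ge\cdots$ for their sizes.

\begin{definition}[Heavy pair]
The line $L$, and each pair of points of $P$ on $L$, is \emph{$K$-heavy} if $\sum_{i\ge2}k_i^2>Kn$.
\end{definition}

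The largest class is left out because a single rich plane does not make two different planes overlap. By Markov's inequality, the fraction of $K$-heavy pairs is at most about $1/K$. We need a power saving over this.

\begin{lemma}[Few heavy pairs]
\label{lem:heavy}
Let $d\ge3$, let $P\subset\R^d$ be $A$-spread with $n$ large, and let $K\ge\Lambda^4$. There is a set $P'\subseteq P$ of at least $n/2$ points in which the number of $K$-heavy pairs is $\lesssim\Lambda^4n^2K^{-4/3}$. Heaviness is still defined with respect to $P$.
\end{lemma}

\begin{proof}
A generic projection to $\R^3$ preserves the classes and yields an $A$-spread set. We may therefore assume that $d=3$.

Consider the dyadic $k$ with $K/(2\Lambda)\le k\le n$. Since $n$ is large, they satisfy $\gamma k>K^{2/3}\ge2$. For $x\in P$, let $M_k(x)$ be the number of balanced $k$-rich planes through $x$, and let $N_k(x)$ be the number of $\gamma k$-rich lines through $x$. Lemmas~\ref{lem:planes} and~\ref{lem:lines} give $\sum_xM_k(x)\lesssim n^3/k^3$ and $\sum_xN_k(x)\lesssim n^2/k^3$. By Markov's inequality, there is a set $P'$ of at least $n/2$ points $x$ such that, for all these $k$,
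\begin{equation}
\label{eq:typical}
M_k(x)\lesssim\Lambda n^2/k^3
\qquad\text{and}\qquad
N_k(x)\lesssim\Lambda n/k^3 .
\end{equation}

By Lemma~\ref{lem:lines} and a dyadic sum, the lines with more than $K^{2/3}$ points carry $\lesssim n^2K^{-4/3}$ pairs in total. It is therefore enough to show that each $x\in P'$ lies on $\lesssim\Lambda^4n/K^2$ heavy lines $L$ with $|L|\le K^{2/3}$.

Let $L$ be such a line. For some dyadic $k$, the indices $i\ge2$ with $k\le k_i<2k$ contribute more than $Kn/\Lambda$ to $\sum k_i^2$. Their contribution is at most $2kn$, so $k\ge K/(2\Lambda)$. Counting the largest class as well, we see that $L$ lies in at least $\max\{2,s\}$ planes that are $k$-rich, where
\[
s=\frac{Kn}{4k^2\Lambda}.
\]

Let $\Pi$ be the set of $k$-rich planes through $x$ that contain no $\gamma k$-rich line through $x$. It depends only on $x$ and $k$. An unbalanced plane of $\Pi$ contains a $\gamma k$-rich line that misses $x$, and this line determines the plane. So \eqref{eq:typical} and Lemma~\ref{lem:lines} give $|\Pi|\lesssim\Lambda n^2/k^3$.

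The line $L$ is not $\gamma k$-rich. Hence at most $N_k(x)$ of the $k$-rich planes through $L$ are missing from $\Pi$. If $N_k(x)\ge1$, then $s/N_k(x)\gtrsim Kk/\Lambda^2$ by \eqref{eq:typical}, and so $s\ge4N_k(x)\ge4$. In all cases, $L$ lies in at least $\max\{2,s/2\}$ planes of $\Pi$. By the remark after Theorem~\ref{thm:st}, the number of such lines is
\[
\lesssim\frac{|\Pi|^2}{s^3}+\frac{|\Pi|}{s}
\lesssim\frac{\Lambda^5n}{K^3}+\frac{\Lambda^2n}{Kk}
\lesssim\frac{\Lambda^3n}{K^2}.
\]
Summing over $k$ finishes the proof.
\end{proof}

\subsection{Overlapping circuits}
\label{sec:overlap}

From now on, we put
\[
Q=n^{1/d}\qquad\text{and}\qquad K=Q^{7/8},
\]
and \emph{heavy} means $K$-heavy. For $2\le i\le d-1$, an \emph{$i$-overlap} is a pair of full circuits that span different hyperplanes and share exactly $i$ points. When $i=2$, we also require that the shared pair is not heavy.

\begin{lemma}[Few overlaps]
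\label{lem:overlap}
If $d\ge3$ and $P\subset\R^d$ is $A$-spread, the number of $i$-overlaps is
\[
\lesssim\Lambda^2\,n^{2d-i}\,Q^{\,i-1-1/16}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, one circuit and the $i$ shared points can be chosen in $\lesssim\Lambda n^d$ ways. We show that the second circuit can then be chosen in $\lesssim\Lambda n^{d-i}Q^{i-1-1/16}$ ways.

\smallskip\noindent\emph{Case $i\ge3$.}
Here $d\ge4$, so $\ell\lesssim Q$. Choosing $d-i$ further points determines the hyperplane, which contains the last point. This gives at most $n^{d-i}\ell$ choices, which is enough.

\smallskip\noindent\emph{Case $i=2$ and $d=3$.}
Let $L$ be the line through the shared pair. Each circuit has its two other points in one class of $L$, and the two classes differ. We order the circuits so that the second does not use the first class. It can then be chosen in at most $\sum_{j\ge2}k_j^2\le Kn=nQ^{7/8}$ ways.

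\smallskip\noindent\emph{Case $i=2$ and $d\ge4$.}
The classes of $L$ satisfy $\sum_jk_j^2\le Kn+\ell^2\lesssim Kn$. Put $r=\lceil Q^{15/16}\rceil$, and call a class \emph{large} if it has more than $r$ points. The large classes hold $\lesssim Kn/r$ points in total. To specify a circuit that uses such a point, we choose that point, then $d-3$ further points, and then a last point in the hyperplane now determined. The number of choices is
\[
\lesssim\frac{Kn}{r}\,n^{d-3}\,\ell\lesssim n^{d-2}Q^{15/16}.
\]

It remains to count the circuits that avoid the large classes. List the points of the other classes, one class after another, and deal them cyclically into $r$ groups. Each group has at most $2n/r$ points, and at most one point from each class.

Fix the groups that contain the $d-1$ points to be chosen. This can be done in at most $r^{d-1}$ ways. Project the union of these groups from $L$ to a projective space of dimension $d-2\ge2$, and pass to an affine chart that contains the image. The image has $\lesssim n/r$ points, with at most $\ell$ on any hyperplane. Each image point has at most $d-1$ preimages in the union. The $d-1$ points of the circuit are mapped to distinct points that span a hyperplane. By \eqref{eq:general} in dimension $d-2$, the total number of choices is
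\[
\lesssim r^{d-1}\Big(\Big(\frac nr\Big)^{d-2}\Lambda+\Big(\frac nr\Big)^{d-3}\ell^2\Big)
=rn^{d-2}\Big(\Lambda+\frac{r\ell^2}{n}\Big).
\]
Since $r\ell^2\lesssim Q^3\le n$, this is $\lesssim\Lambda n^{d-2}Q^{15/16}$.
\end{proof}

\section{Selecting vertices in a linear hypergraph}
\label{sec:select}

Let $(V,\B)$ be a finite hypergraph, whose edges we call \emph{blocks}. It is \emph{linear} if any two blocks share at most one vertex. A \emph{triangle} consists of three distinct blocks $B_1,B_2,B_3$ and three distinct vertices $v\in B_1\cap B_2$, $y\in B_1\cap B_3$ and $z\in B_2\cap B_3$, called its \emph{corners}. A set of vertices is \emph{$d$-thin} if it meets each block in at most $d$ vertices. Throughout this section, $d\ge2$.

\subsection{The selection algorithm}

Algorithm~\ref{alg} visits the vertices in a fixed order and builds a set $I$. A block is \emph{critical} while it contains exactly $d-1$ vertices of $I$. Each block $B$ carries a multiplier $m_B$. The multiplier drops to zero when $B$ receives its $d$-th vertex, and it grows otherwise so as to preserve its expectation. The output is therefore always $d$-thin.

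\begin{algorithm}[ht]
\caption{Random selection of a $d$-thin set}
\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $(V,\B)$, an order on $V$, and $0<a\le1/4$
\STATE $I\gets\emptyset$, and $m_B\gets1$ for all $B\in\B$
\FOR{each $x\in V$, in order}
\STATE $p_x\gets a\prod_{B\ni x}m_B$
\IF{$p_x>\sqrt a$, or $m_B>2$ for some $B\ni x$}
\STATE $p_x\gets0$
\ENDIF
\STATE let $\mathcal C$ be the set of critical blocks that contain $x$
\STATE with probability $p_x$: add $x$ to $I$, and set $m_B\gets0$ for all $B\in\mathcal C$
\STATE otherwise: set $m_B\gets m_B/(1-p_x)$ for all $B\in\mathcal C$
\ENDFOR
\STATE \textbf{Output:} $I$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}

\begin{lemma}[Selection without triangles]
\label{lem:select}
If $(V,\B)$ is linear and has no triangle, then
\[
\E|I|\ge a|V|-\frac{26}{\log(1/a)}\sum_{B}(a|B|)^{d+1}-36\sum_B(a|B|)^{d+2}.
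\]
\end{lemma}

\begin{proof}
Fix $v\in V$, and run the algorithm up to the moment just before $v$ is visited. Each earlier vertex lies in at most one block through $v$. Hence $Z=\prod_{B\ni v}m_B$ is a nonnegative martingale of mean $1$. Let $\Pt$ be the probability measure whose density is the final value of $Z$.

Call a vertex $x<v$ \emph{forced} if, when visited, it lies in a critical block that contains $v$. The martingale $Z$ changes only at forced vertices. So under $\Pt$ a forced vertex is never selected, and any other vertex $x$ is still selected with conditional probability $p_x$. Moreover,
\begin{equation}
\label{eq:tilt}
\Pr[v\in I]=a\,\Pt\big[\,Z\le a^{-1/2}\text{ and }m_B\le2\text{ for all }B\ni v\,\big].
\end{equation}

We now work under $\Pt$. Fix a block $B\ni v$, and let $X_B$ be the sum of $p_x$ over the forced vertices $x\in B$. The block $B$ receives at most $d-1$ selected vertices. Since $p_x\le1/2$, its final multiplier satisfies
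\begin{equation}
\label{eq:mult}
m_B\le e^{2X_B}.
\end{equation}

For $u\in B$ with $u<v$, we define a process $Y_u$. Until $u$ is visited,
\[
Y_u=a\prod_{B'\ni u,\ B'\ne B}m_{B'} .
\]
If $u$ is forced, $Y_u$ keeps from then on the value it had just before the visit. Otherwise, $Y_u$ becomes the indicator of $u\in I$.

We claim that $\prod_{u\in U}Y_u$ is a supermartingale for every set $U$ of such vertices. Consider the visit of a vertex $x$.
\begin{itemize}
\item Suppose that $x\in B$. By linearity, no factor other than $Y_x$ can change. That factor changes only if $x$ is not forced. In that case $B$ has not yet become critical, so $m_B=1$ and $p_x\le Y_x$.
\item Suppose that $x\notin B$. At most one block $B'$ through $x$ meets $B$, since two such blocks would violate linearity or form a triangle. A factor can change only if $B'$ meets $B$ in a vertex $u\ne v$, and then only $Y_u$ changes. In that case no block contains both $x$ and $v$. So $x$ is not forced, and the conditional expectation of $m_{B'}$ is preserved.
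\end{itemize}
This proves the claim. The final values therefore satisfy $\Et\prod_{u\in U}Y_u\le a^{|U|}$.

If $x\in B$ is forced, then $p_x\le2Y_x$, and $B$ contains $d-1$ selected vertices $u$, each with $Y_u=1$. Let $\Sigma_j$ be the sum of $Y_{u_1}\cdots Y_{u_j}$ over the ordered $j$-tuples of distinct vertices of $B$ that precede $v$. Since $p_x\le\sqrt a$, we have
\[
X_B\le2\Sigma_d
\qquad\text{and}\qquad
X_B^2\le\sqrt a\,X_B+4\Sigma_{d+1}.
\]
Hence
\[
\Et X_B\le2(a|B|)^d
\qquad\text{and}\qquad
\Et X_B^2\le2\sqrt a\,(a|B|)^d+4(a|B|)^{d+1}.
\]

By \eqref{eq:mult}, the event in \eqref{eq:tilt} holds if $\sum_{B\ni v}X_B\le\frac14\log(1/a)$ and each $X_B$ is at most $1/3$. Write $S_j(v)=\sum_{B\ni v}(a|B|)^j$. By Markov's inequality and the bound $\sqrt a\le1/\log(1/a)$, the event fails with probability at most
\[
\frac{8S_d(v)}{\log(1/a)}+18\sqrt a\,S_d(v)+36S_{d+1}(v)
\le\frac{26S_d(v)}{\log(1/a)}+36S_{d+1}(v).
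\]
We sum \eqref{eq:tilt} over $v$ and use $a\sum_vS_j(v)=\sum_B(a|B|)^{j+1}$.
\end{proof}

\subsection{Removing the triangles}

\begin{proposition}[Selection in linear hypergraphs]
\label{prop:linear}
For all $d\ge2$ and $C\ge1$, there are $c,a_0>0$ with the following property. Let $(V,\B)$ be a linear hypergraph with $N$ vertices, and let $0<a\le a_0$. If
\[
\sum_B(a|B|)^{d+1}\le CaN\log(1/a)
\qquad\text{and}\qquad
\sum_B(a|B|)^{d+2}\le CaN,
\]
then there is a $d$-thin set of at least $caN$ vertices.
\end{proposition}

\begin{proof}
In this proof, implied constants depend on $d$ and $C$. Put
\[
\theta=\frac1{1+(d+1)(6d+4)},\qquad\rho=a^{1-\theta},\qquad\Delta=a^{-(d+1)\theta},
\]
so that $\rho\Delta^{6d+4}=1$. Let $V_0$ be the set of vertices $v$ with $\sum_{B\ni v}(a|B|)^d\le2C\log(1/a)$. The first hypothesis gives $|V_0|\ge N/2$. If $a_0$ is small enough, then
\begin{equation}
\label{eq:deg}
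\sum_{B\ni v}(\rho|B|)^d\le\Delta\qquad(v\in V_0).
\end{equation}

Form $U$ by keeping each vertex of $V_0$ independently with probability $\rho$. Say that a triangle \emph{survives} if its corners are in $U$ and each of its blocks has at least $d+1$ vertices in $U$. By linearity, the three blocks meet only in the corners, and each contains exactly two corners. So a triangle with corners in $V_0$ survives with probability at most
\[
\rho^3\prod_{i=1}^3\min\{1,(\rho|B_i|)^{d-1}\}.
\]

Call a block \emph{small} if $\rho|B|\le\Delta^{-3}$. Consider first the triangles with a small block, which we take to be $B_3$. Such a triangle is determined by $v,B_1,B_2,y,z$. The expected number that survive is at most
\[
\rho\sum_{v\in V_0}\Big(\sum_{B\ni v}(\rho|B|)^d\Big)^2\Delta^{-3}\le\frac{\rho N}{\Delta}.
\]
Consider next the triangles with no small block. By \eqref{eq:deg}, a vertex of $V_0$ lies in at most $\Delta^{3d+1}$ blocks that are not small. A triangle is determined by $v$, $B_1$, $y\in B_1$, $B_2\ni v$ and $B_3\ni y$. The expected number that survive is at most
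\[
\sum_{v\in V_0}\sum_{B_1\ni v}|B_1|\,\Delta^{6d+2}\rho^3(\rho|B_1|)^{d-1}
\le\rho^2N\Delta^{6d+3}=\frac{\rho N}{\Delta}.
\]

Delete one corner of each surviving triangle, and call the resulting set $U'$. For $a_0$ small, $\E|U'|\ge\rho N/4$. The sets $B\cap U'$ with at least $d+1$ vertices form a linear hypergraph $\B'$ without triangles. A subset of $U'$ that is $d$-thin for $\B'$ is also $d$-thin for $\B$.

For an integer $b\ge d+1$, we have
\begin{equation}
\label{eq:binom}
b^{d+1}\lesssim\binom b{d+1}
\qquad\text{and}\qquad
b^{d+2}\lesssim\binom b{d+1}+\binom b{d+2}.
\end{equation}
Also, $\E\binom{|B\cap U|}{j}\le(\rho|B|)^j$. Let $a'=\varepsilon a/\rho=\varepsilon a^\theta$, where $0<\varepsilon\le1/4$. Then $\log(1/a')\ge\theta\log(1/a)$ and $a'\log(1/a)\lesssim1$. The two hypotheses give
\[
\frac{1}{\log(1/a')}\,\E\sum_{B'\in\B'}(a'|B'|)^{d+1}\lesssim\varepsilon^{d+1}aN,
\qquad
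\E\sum_{B'\in\B'}(a'|B'|)^{d+2}\lesssim\varepsilon^{d+1}aN .
\]
Run Algorithm~\ref{alg} on $(U',\B')$ with parameter $a'$. By Lemma~\ref{lem:select}, the expected size of the output is at least $\big(\varepsilon/4-O(\varepsilon^{d+1})\big)aN$. It suffices to take $\varepsilon$ to be a small constant.
\end{proof}

\section{Turning samples into sets in general position}
\label{sec:main}

We now sample slightly more than $Q=n^{1/d}$ points of $P$. The sample is small enough for its degenerate hyperplanes to form a linear hypergraph after a few deletions. It still exceeds $Q$ by a power of $n$, so Proposition~\ref{prop:linear} gains a full factor $\log n$.

\subsection{A linear sample}

Put
\[
\eta=\frac1{40d},\qquad m=Q^{1+\eta},\qquad p=\frac mn .
\]

\begin{lemma}[Linearity from sampling]
\label{lem:sample}
Let $d\ge3$, and let $P\subset\R^d$ be $A$-spread with $n$ large. There is a set $V\subseteq P$ of at least $m/8$ points with the following properties.
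\begin{enumerate}
\item Any $d$ points of $V$ are affinely independent.
\item The sets $V\cap H$, where $H$ is a hyperplane with at least $d+1$ points of $V$, form a linear hypergraph $\B$.
\item We have
\[
\sum_{B\in\B}|B|^{d+1}\lesssim p^{d+1}n^d\log\ell,
\qquad
\sum_{B\in\B}|B|^{d+2}\lesssim p^{d+1}n^d\log\ell+p^{d+2}n^d\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'$ be given by Lemma~\ref{lem:heavy} with $K=Q^{7/8}$. Form $S$ by keeping each point of $P'$ independently with probability $p$. We bound the expected number of \emph{bad configurations} in $S$, which are of three kinds.
\begin{itemize}
\item Circuits with at most $d$ points. By Lemma~\ref{lem:count}, their expected number is
\[
\lesssim\sum_{j=1}^{d-2}p^{j+2}n^{j+1}\Lambda\lesssim\frac{\Lambda m^d}{n}=m\Lambda Q^{(d-1)\eta-1}.
\]
\item Heavy pairs. By Lemma~\ref{lem:heavy}, their expected number is
\[
\lesssim\Lambda^4m^2Q^{-7/6}=m\Lambda^4Q^{\eta-1/6}.
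\]
\item The $i$-overlaps, for $2\le i\le d-1$. Each has $2d+2-i$ points. By Lemma~\ref{lem:overlap}, their expected number is
\[
\lesssim\Lambda^2m^{2d+2-i}n^{-2}Q^{i-1-1/16}=m\Lambda^2Q^{(2d+1-i)\eta-1/16}.
\]
\end{itemize}
Since $2d\eta=1/20$, all these expectations are $o(m)$. Also, $\E|S|\ge m/2$. So with probability tending to $1$, the set $S$ has at least $m/4$ points and at most $m/8$ bad configurations.

For $i\in\{0,1\}$, let $X_i$ be the number of subsets of $S$ that have $d+1+i$ points and span a hyperplane. By Lemma~\ref{lem:count} and Markov's inequality, with probability at least $1/2$ we have both
\[
X_0\lesssim p^{d+1}n^d\log\ell
\qquad\text{and}\qquad
X_1\lesssim p^{d+2}n^d\ell .
\]
Fix a set $S$ with all these properties. Delete one point from each bad configuration, and let $V$ be the set that remains.

Property 1 holds because $V$ contains no circuit with at most $d$ points. Consequently, any $d+1$ points of a block form a full circuit that spans the hyperplane of the block. Property 3 then follows from \eqref{eq:binom}.

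Suppose finally that two blocks share two points. Choose in each block a full circuit that contains both points. These circuits span different hyperplanes, so they share between $2$ and $d-1$ points. Thus $V$ contains a heavy pair or an overlap, which is impossible. This proves Property 2.
\end{proof}

\subsection{The general position bounds}

\begin{theorem}
\label{thm:main}
For all $d\ge3$ and $A\ge1$, there is $c>0$ with the following property. Let $P\subset\R^d$ be an $A$-spread set of $n\ge2$ points, and let $\ell$ be the largest number of its points on a hyperplane. Then $P$ contains at least
\[
c\Big(\frac{n\log n}{\log\ell}\Big)^{1/d}\ge c\,n^{1/d}
\]
points in general position.
\end{theorem}

\begin{proof}
By decreasing $c$, we may assume that $n$ is large. Let $(V,\B)$ be given by Lemma~\ref{lem:sample}, and put
\[
\lambda=\frac{\log n}{\log\ell},\qquad g=(n\lambda)^{1/d},\qquad a=\frac gm=\lambda^{1/d}Q^{-\eta}.
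\]
We have $1\le\lambda\le\Lambda$. Hence $a\log n\to0$ and $\log(1/a)\gtrsim\log n$. Moreover, $ap=g/n$ and $a|V|\ge g/8$. Property 3 gives
\[
\sum_B(a|B|)^{d+1}\lesssim\frac{g^{d+1}\log\ell}{n}=g\log n\lesssim a|V|\log(1/a)
\]
and
\[
\sum_B(a|B|)^{d+2}\lesssim ag\log n+\frac{g^{d+2}\ell}{n^2}
=g\Big(a\log n+\frac{\lambda g\ell}{n}\Big).
\]
Since $d\ge3$, we have $\lambda g\ell/n\le\lambda^{4/3}\ell n^{-2/3}$. If $\ell\le\sqrt n$, this tends to zero. Otherwise $\lambda\le2$ and $\ell\le An^{2/3}$, so it is bounded. The second sum is therefore $\lesssim a|V|$.

Proposition~\ref{prop:linear} now gives a $d$-thin subset of $V$ with $\gtrsim g$ points. Any $d$ of these points are affinely independent, and no $d+1$ of them lie on a hyperplane. They are thus in general position.
\end{proof}

The two Ramsey statements follow.

\begin{theorem}
\label{thm:ramsey}
For every $d\ge3$, there is a constant $C$ such that, for all $q\ge2$, any set of at least $Cq^d$ points in $\R^d$ contains $q$ points on a hyperplane or $q$ points in general position.
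\end{theorem}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:main} with $A=1$, and let $C=\max\{1,c^{-d}\}$. A set of $n\ge Cq^d$ points with fewer than $q$ on every hyperplane is $1$-spread. It contains at least $cn^{1/d}\ge q$ points in general position.
\end{proof}

\begin{theorem}
\label{thm:space}
The least $n$ such that any $n$ points of $\R^3$ contain $q$ collinear points, $q^2$ coplanar points, or $q$ points in general position is $\Theta(q^3)$.
\end{theorem}

\begin{proof}
A set of $n\ge q^3$ points with no $q$ collinear and no $q^2$ coplanar is $1$-spread. The upper bound follows from Theorem~\ref{thm:main} as before.

For the lower bound, take the grid $\{1,\dots,h\}^3$ with $h=\lfloor(q-1)/3\rfloor$. It has at most $h$ points on a line and at most $h^2$ on a plane. It is covered by $h$ planes, so a subset in general position has at most $3h<q$ points.
\end{proof}

\section{Discussion}

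The lifting map $x\mapsto(x,\|x\|^2)$ transfers Theorem~\ref{thm:ramsey} to spheres. For $d\ge2$, any $Cq^{d+1}$ points of $\R^d$ contain $q$ points on a common sphere or hyperplane, or $q$ points of which no $d+2$ lie on a common sphere or hyperplane.

Two questions are left open. The first is the order of $R_d(q)$ for $d\ge3$. The grid does not show that $q^d$ points are needed, because its hyperplanes are too rich. The second is whether Theorem~\ref{thm:space} extends to $d\ge4$: do $n$ points of $\R^d$ with $O(n^{j/d})$ on every $j$-flat always contain $\Omega(n^{1/d})$ points in general position? Section~\ref{sec:select} applies in every dimension. What is missing is a version of the estimates of Section~\ref{sec:count} under this weaker hypothesis.

\end{document}
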